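\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry,cite}
\usepackage[hidelinks]{hyperref}
\def\DBG{\Delta_{\rm BG}}
\def\DHS{\Delta_{\rm HS}}
\def\DEW{\Delta_{\rm EW}}
\def\DC{\Delta_{\rm corr}}
\def\mHu{m_{H_u}^2}
\def\mHd{m_{H_d}^2}
\def\B{{\cal B}}

\title{\bf Analytic limits on finetuning overestimates\\ in weak scale supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Scans of supersymmetric models have found that the log-derivative measure $\DBG$
and the high scale measure $\DHS$ can exceed the electroweak measure $\DEW$ by a
factor of about 1000. We bound these ratios analytically at one loop, for all soft
terms of the CMSSM and the non-universal Higgs models with $\tan\beta=10$ and an
average top squark mass between 1.9 and 13.8 TeV. The largest value of $\DBG/\DEW$
lies between 7300 and 8000, and that of $\DHS/\DEW$ between 5400 and 5800. If the
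tau sneutrino is counted as a separate entry of $\DEW$, the ranges become
4500--5200 and 3300--3800. The limits exist because the top squark, slepton and
wino loops cannot all be small together. We then ask how much of the ratio comes
from treating correlated soft terms as independent. Tying all soft terms to one
scale lowers $\DBG$ by less than a factor of 430 throughout this range. A closed
formula, evaluated at three top squark scales spanning the range, puts the largest
possible reduction between 255 and 300. The rest of the ratio is due to a one-loop
sensitivity to the overall soft scale, which $\DEW$ omits.
\end{abstract}

\section{Introduction}

Weak scale supersymmetry (SUSY) protects the Higgs mass from very high scales.
Whether it does so naturally, now that the LHC requires heavy colored
superpartners, depends on how finetuning is measured. Three measures are in common
use.
\begin{enumerate}
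\item $\DBG$ is the largest logarithmic derivative of $m_Z^2$ with respect to the
input parameters~\cite{BG}.
\item $\DHS$ compares the high scale Higgs mass terms, and their renormalization
group (RG) corrections, with the weak scale~\cite{HS}.
\item $\DEW$ compares the entries of the weak scale minimization condition with
$m_Z^2/2$~\cite{RNS1,RNS2}.
\end{enumerate}

Baer, Barger and Mickelson argued that the first two overestimate finetuning because
they separate terms which depend on one another~\cite{BBM}. Baer, Barger, Martinez
and Salam (BBMS) quantified the effect~\cite{BBMS} (see also~\cite{thesis}). Their
scans of the NUHM2 model gave values of $\DBG/\DEW$ up to about 1000, and values of
$\DHS/\DEW$ above 1000. They interpret these ratios as overestimates, on the ground
that $\DBG$ becomes essentially the tree-level $\DEW$ when all soft terms are
proportional to one scale. The range $10$--$10^3$ is still the one
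quoted~\cite{BB26}. A scan cannot show whether the ratios are bounded, and it can
miss narrow regions. We know of no earlier analytic limit on them.

Two earlier observations are used below. First, both top squark entries of $\DEW$
can be suppressed at large mixing~\cite{RNS1}, in which case other third generation
sparticles become relevant~\cite{DEW4SLHA}. Second, the sensitivity of $m_Z$ to the
overall SUSY scale is governed by the beta function of the Higgs mass
parameter~\cite{BS,GR}. Dutta and Mimura give this relation explicitly~\cite{DM}.
The closest numerical study of its effect is that of Mustafayev and Tata, who
imposed full correlations on two NUHM2 points~\cite{MT}.

In this paper we first determine the largest one-loop values of $\DBG/\DEW$ and
$\DHS/\DEW$, with upper and lower bounds that differ by 7--16\%. The maxima are
three to eight times the values reported from scans. We then derive a sharp lower
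bound on the Higgs beta function in terms of $\delta\mHu$. This limits how much
finetuning the correlation of soft terms can remove. All our numbers come from
evaluating the formulae given here. No spectrum generator or scan is used.

\section{Models and their one-loop solution}

\subsection{The CMSSM and non-universal Higgs models}

The NUHM2 model~\cite{NUHM} has the following real inputs at
$\Lambda=2\times10^{16}$ GeV:
\begin{equation}
m_0,\quad m\equiv m_{1/2},\quad A_0,\quad h_u\equiv\mHu(\Lambda),\quad
h_d\equiv\mHd(\Lambda),\quad\mu_0 .
\end{equation}
The CMSSM has $h_u=h_d=m_0^2$, and NUHM1 has $h_u=h_d$. In NUHM3 and NUHM4 the
generations are split, and $m_0$ then denotes the third generation value. Our upper
bounds cover all five models.

Running parameters are taken at $Q=\sqrt{m_{\tilde t_1}m_{\tilde t_2}}$. We write
$k=1/16\pi^2$, $L=\ln(\Lambda/Q)$ and
\begin{equation}
q=m_{Q_3}^2,\quad u=m_{U_3}^2,\quad l=m_{L_3}^2,\quad a=\mHd-\mHu,\quad
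H=h_u-\mHu=-\delta\mHu .
\end{equation}
At leading order $a=m_A^2$. A point is {\it allowed} if $m_0^2$, $h_u$ and $a$ are
non-negative, all sfermion squared masses are positive at $Q$, and $28\le L\le30$.
The last condition corresponds to $1.9\lesssim Q/{\rm TeV}\lesssim13.8$.

Our results are statements within the following approximation.
\begin{itemize}
\item The RG equations are those at one loop with the gauge couplings and the top
Yukawa coupling $f_t$. The hypercharge trace term is included.
\item The effective potential is taken at one loop and at leading order in the Higgs
vacuum expectation value. The $t$, $W$, $Z$ and $h$ loops, which are of order $m_Z^2$
or smaller, are dropped.
\item We set $\tan\beta=10$, as in the parameter planes of BBMS, and drop corrections
of order $1/\tan^2\beta$. The term $\mHd/\tan^2\beta$ is kept in $\DEW$ and in fixing
$\mu$, since there it competes with loop terms.
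\end{itemize}

\subsection{Solution of the RG equations}

Let $b_i=(33/5,1,-3)$, $c_i=(13/15,3,16/3)$, $z=\alpha_GL/2\pi$ and
$\eta_i=(1+b_iz)^{-1}$. Then $g_i^2=4\pi\alpha_G\eta_i$ and $M_i=\eta_im$, with
$g=g_2$ and $g'^2=3g_1^2/5$. For a scalar $f$ with quadratic Casimirs $C_3,C_2$ and
hypercharge $y_f$, define
\begin{equation}
G_f=2C_3\phi_3+2C_2\phi_2+\tfrac65y_f^2\phi_1,\qquad \phi_i=z\eta_i(1+\eta_i).
\end{equation}
The two Higgs doublets and the lepton doublets share the value $G_H$. Define also
\begin{gather}
E=\prod_i\eta_i^{-c_i/b_i},\quad I=\int_0^LE\,dL',\quad
\rho=1+12kf_t^2(\Lambda)I,\quad r=1-\frac1\rho,\nonumber\\
\gamma=z\sum_ic_i\eta_i,\quad \bar\gamma=\frac{LE}{I}-1,\quad d=\gamma-\bar\gamma,\quad
\kappa=(1+\bar\gamma)\gamma-\bar\gamma^2,\\
\sigma=\frac{1-\eta_1}{11},\qquad \theta=\frac{2\sigma}{2-\sigma},\qquad
\bar A=A_0-\bar\gamma m .\nonumber
\end{gather}
In this notation the known one-loop solution~\cite{RG} is $f_t^2=f_t^2(\Lambda)E/\rho$
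and
\begin{align}
A_t&=\bar A/\rho-dm, &
m_f^2&=m_f^2(\Lambda)+G_fm^2-w_fY-y_fT,\nonumber\\
T&=\sigma(h_u-h_d), &
Y&=r(2m_0^2+h_u)+r(1-r)\bar A^2+r\kappa m^2 .
\label{eq:sol}
\end{align}
Here $w_f=1/2,\,1/3,\,1/6$ for $H_u,\,U_3,\,Q_3$, and $w_f=0$ otherwise. In addition
$\mu^2=\rho^{-1/2}\eta_2^{-3}\eta_1^{-1/11}\mu_0^2$.

We take $\alpha_G=1/26$ and fix $f_t(\Lambda)\simeq0.487$ by setting $r=3/5$ at
$L=29$. This gives $f_t(5.1\ {\rm TeV})=0.814$. Table~\ref{tab:const} lists the
resulting constants.\footnote{Only $I$ needs a quadrature. At nine equally spaced
points from $0$ to $29$, $E=1$, $1.2291$, $1.5189$, $1.8912$, $2.3776$, $3.0263$,
$3.9126$, $5.1608$, $6.9868$. Also $E(28)=6.4072$ and $E(30)=7.6388$.} They imply
$\mu_0^2<\mu^2$ throughout our range.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc||c|ccc}
$L$&28&29&30&$L$&28&29&30\\\hline
$Q$/TeV&13.8&5.09&1.87&$\theta$&0.04945&0.05028&0.05108\\
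$\eta_1$&0.4692&0.4605&0.4521&$G_H$&0.4423&0.4540&0.4655\\
$\eta_2$&0.8537&0.8492&0.8449&$G_U$&2.9405&3.2429&3.5830\\
$g^2$&0.4126&0.4105&0.4083&$G_Q-G_U$&0.3478&0.3585&0.3691\\
$g'^2$&0.1361&0.1335&0.1311&$G_E$&0.1418&0.1433&0.1447\\
$I$&76.47&83.17&90.47&$\bar\gamma$&1.346&1.436&1.533\\
$f_t^2$&0.6392&0.6633&0.6889&$\kappa$&3.796&4.146&4.535\\
$r$&0.5797&0.6000&0.6200&$d$&1.0444&1.1122&1.1853
\end{tabular}
\caption{Constants of the one-loop solution.\label{tab:const}}
\end{table}

The end columns bound these quantities on the whole interval, because they are
monotonic in $L$. (We need $d$ only at the tabulated scales.) For the pure gauge
quantities, and for $g^2-g'^2$, monotonicity follows by differentiation, using
$d\phi_i/dz=2\eta_i^2$. The coupling $f_t$ grows because $6f_t^2<16g_3^2/3$. The
quantity $\bar\gamma=I^{-1}\int\gamma E$ is the running average of an increasing
function. Finally, $d\kappa/dL=(E/I)(G_H+G_Q+G_U+d^2-\kappa)>0$.

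\section{Measures of naturalness}

For each measure we write $D_X=\Delta_X\,m_Z^2/2$. All of them refer to the
minimization condition
\begin{equation}
\frac{m_Z^2}{2}=\frac{\mHd}{\tan^2\beta}-\mHu-\mu^2-\Sigma_u^u .
\label{eq:min}
\end{equation}

\subsection{Sensitivity to high scale parameters}

As in BBMS, we differentiate the tree-level condition at fixed $Q$. We use parameters
of mass dimension one, as they do for $m_{H_u}$. Then $D_{\rm BG}$ is the largest of
$2\mu^2$ and the magnitudes of the coefficients $C_p=p\,\partial\mHu/\partial p$.
Equation~(\ref{eq:sol}) gives
\begin{gather}
C_u=(2-r-\sigma)h_u,\qquad C_d=\sigma h_d,\qquad C_0=-2rm_0^2,\nonumber\\
C_A=-r(1-r)\bar A(\bar A+\bar\gamma m),\qquad
C_m=r(1-r)\bar\gamma\bar Am-(r\kappa-2G_H)m^2 .
\end{gather}
Since $r\kappa-2G_H>1.26$, the combination
\begin{equation}
P\equiv-(C_0+C_A+C_m)=2rm_0^2+r(1-r)\bar A^2+(r\kappa-2G_H)m^2
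\end{equation}
is a sum of non-negative terms. The five $C_p$ add up to $2\mHu$, so
\begin{equation}
P=C_u+C_d-2\mHu=(2-r)H-T-r\,\mHu .
\label{eq:P}
\end{equation}

After rescaling $\bar A$ and $m$, each of $-C_A$ and $-C_m$ has the form
$X_1^2\pm cX_1X_2$. Here $X_1^2+X_2^2=P-2rm_0^2$ and
$c^2=r(1-r)\bar\gamma^2/(r\kappa-2G_H)<0.46$. The eigenvalues of this form are
$(1\pm\sqrt{1+c^2})/2$, and both are below 1.11 in magnitude. We bound $C_d$ using
Eq.~(\ref{eq:P}) and $C_u,P\ge0$. The outcome is
\begin{equation}
D_{\rm BG}\le\max\left\{1.11\,(P-2rm_0^2),\ P+2|\mHu|,\ C_u+2|\mHu|,\ 2\mu^2\right\}.
\label{eq:BG}
\end{equation}
This also covers the combined coefficient $C_u+C_d$ of NUHM1 and the coefficient
$C_u+C_d+C_0$ of the CMSSM. In NUHM2 we have in addition $D_{\rm BG}\ge C_u$.

\subsection{High scale finetuning}

Keeping the boundary values and their RG corrections, we have
\begin{equation}
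D_{\rm HS}=\max\{h_u,\ |H|,\ \mu_0^2,\ \mu^2-\mu_0^2\}.
\label{eq:HS}
\end{equation}
The last two entries are at most $\mu^2$.

\subsection{Electroweak naturalness}

$D_{\rm EW}$ is the largest magnitude among the entries on the right of
Eq.~(\ref{eq:min}), with $\Sigma_u^u$ split by mass eigenstate:
\begin{equation}
\Sigma_u^u=k\sum_ie_iF(m_i^2),\qquad F(m^2)=m^2\left(\ln\frac{m^2}{Q^2}-1\right).
\end{equation}
The coefficient $e_i$ is $\partial m_i^2/\partial|H_u^0|^2$ times $1$ for a complex
scalar, $-1$ for a Majorana fermion or $-2$ for a Dirac fermion, summed over color.
For $q>u$, the top squarks have $e_{\tilde t_{1,2}}=3K_{1,2}$, where
\begin{equation}
K_1=f_t^2\Big(1-\frac{A_t^2}{q-u}\Big)-\frac{g'^2}{3},\qquad
K_2=f_t^2\Big(1+\frac{A_t^2}{q-u}\Big)-\frac{g^2}{4}+\frac{g'^2}{12}.
\end{equation}
With $x=\frac12\ln(q/u)$ and $Q^2=\sqrt{qu}$, their entries are
\begin{equation}
\Sigma_u^u(\tilde t_1)=-3kK_1u(1+x),\qquad \Sigma_u^u(\tilde t_2)=3kK_2\,q(x-1).
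\label{eq:stops}
\end{equation}
The other sfermions and the heavy Higgs doublet have
$e_f=-\frac12N_c(g^2T_3-g'^2y_f)$. The charged wino has
\begin{equation}
e_{\widetilde W^\pm}=-2g^2M_2^2/(M_2^2-\mu^2).
\label{eq:wino}
\end{equation}
The neutral wino has half of this, and the bino has $-g'^2M_1^2/(M_1^2-\mu^2)$. We
use the gaugino formulae only when the gaugino is much heavier than the higgsinos.

Following~\cite{RNS2}, the squarks of each light generation are summed before the
maximum is taken, and so are the sleptons. The list of entries tabulated
in~\cite{DEW4SLHA} contains the two staus but not the tau sneutrino. This choice
matters here, so we treat both possibilities:
\begin{itemize}
\item {\bf List I:} $\tilde\nu_\tau$ contributes to Eq.~(\ref{eq:min}) but is not
included in the maximum.
\item {\bf List II:} $\tilde\nu_\tau$ is included in the maximum as its own entry.
\end{itemize}
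The $\tilde\tau_L$ entry for List I, and the $\tilde\nu_\tau$ entry for List II, give
\begin{equation}
D_{\rm EW}\ge k\,c_\ell|F(l)|,\qquad
c_\ell=\begin{cases}(g^2-g'^2)/4\ge0.0691&\text{(I)},\\
(g^2+g'^2)/4\ge0.1348&\text{(II)}.\end{cases}
\label{eq:slep}
\end{equation}

\subsection{Correlated soft terms}

Suppose every soft term is a fixed multiple of the appropriate power of $m_{3/2}$, so
that the inputs are $m_{3/2}$ and $\mu_0$. This is the SUGRA1 model of BBMS, and we
call its log-derivative measure $\DC$. The large logarithms now cancel in the
derivative. The derivative of $\Sigma_u^u$, which is a small correction to the
largest $C_p$, must therefore be kept.

Rescale all masses at fixed $Q$. The $e_i$ are unchanged, while the logarithmic
derivative of $F(m_i^2)$ is $2F(m_i^2)+2m_i^2$. Equation~(\ref{eq:min}) gives
\begin{equation}
\Big(m_{3/2}\frac{\partial}{\partial m_{3/2}}+\mu_0\frac{\partial}{\partial\mu_0}\Big)
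\frac{m_Z^2}{2}=m_Z^2-\B,\qquad \B\equiv2k\sum_ie_im_i^2 .
\label{eq:euler}
\end{equation}
Up to terms of order $k(\mHu+\mu^2)$, the sum is
\begin{equation}
\B/k=6f_t^2(q+u+A_t^2)-6g^2(M_2^2+\mu^2)-2g'^2(M_1^2+\mu^2)+g'^2S,
\label{eq:B}
\end{equation}
where $S=\eta_1(h_u-h_d)$ is the hypercharge trace. Thus
$\B=d(\mHu+\mu^2)/d\ln Q$, and Eq.~(\ref{eq:euler}) is the relation of~\cite{DM}. The
$\mu_0$ derivative is $-2\mu^2$ at leading order. Dropping $m_Z^2$ beside $\B$, we
obtain\footnote{The radiative Higgs quartic coupling would multiply both $\DBG$ and
$\DC$ by about $m_Z^2/m_h^2$~\cite{Casas}. Like BBMS, we leave this factor out. It
cancels in $\DBG/\DC$.}
\begin{equation}
D_{\rm corr}=\max\{2\mu^2,\ |\B-2\mu^2|\}.
\label{eq:corr}
\end{equation}
Setting $\B=0$ recovers the tree-level result of BBMS, which depends only on $\mu$.

\section{Comparison of measures: sum rules}

To compare the measures, we express the weak scale masses in terms of $H$. The $H_u$
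case of Eq.~(\ref{eq:sol}) gives $Y$. Inserting it in $a=-T/\sigma+T+Y/2$ gives $T$:
\begin{equation}
Y=2(H+G_Hm^2)-T,\qquad T=\theta\,(H+G_Hm^2-a).
\label{eq:YT}
\end{equation}
Taking differences of the sfermion masses in Eq.~(\ref{eq:sol}) then yields
\begin{align}
q-u&=p_qH+n_qm^2+\theta a, & p_q&=\tfrac13-\theta, & n_q&=G_Q-G_U+p_qG_H,
\label{eq:q}\\
l-u&=p_lH-n_lm^2+\tfrac12\theta a, & p_l&=\tfrac23-\tfrac12\theta, &
n_l&=G_U-(1+p_l)G_H,\label{eq:l}\\
m_0^2-u&=p_0H-n_0m^2+\theta a, & p_0&=\tfrac23-\theta, & n_0&=G_U-p_0G_H,
\label{eq:m0}\\
m_{E_3}^2-u&=p_EH-n_Em^2+2\theta a, & p_E&=\tfrac23-2\theta, & n_E&=G_U-G_E-p_EG_H.
\label{eq:e}
\end{align}
Neither $A_0$ nor $f_t$ appears in these four relations.

For the trilinear term, put $\bar A=\rho(A_t+dm)$ and
$2m_0^2+h_u=q+u+\mHu+Y-(G_H+G_Q+G_U)m^2$ in the formula for $Y$. This gives
\[
\frac{Y}{\rho-1}=q+u+\mHu+\rho(A_t+dm)^2-(G_H+G_Q+G_U-\kappa)m^2 .
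\]
With Eqs.~(\ref{eq:YT}) and (\ref{eq:q}), it becomes
\begin{gather}
\rho(A_t+dm)^2=p_AH+n_Am^2-\vartheta a-2u-\mHu,\label{eq:A}\\
p_A=\frac{2-\theta}{\rho-1}-p_q,\qquad n_A=2G_U+(1+p_A)G_H-\kappa,\qquad
\vartheta=\theta\,\frac{\rho-2}{\rho-1}.\nonumber
\end{gather}
These steps are reversible. Hence $H$, $m$, $u$, $a$, $\mHu$ and a real root $A_t$ of
Eq.~(\ref{eq:A}) determine a set of NUHM2 soft terms.

On the whole interval $28\le L\le30$, Table~\ref{tab:const} gives
\begin{gather}
0.2822\le p_q\le0.2839,\qquad 0.472\le n_q\le0.502,\qquad p_l\ge0.6411,\qquad
n_l\le2.86,\nonumber\\
0.6155\le p_0\le0.6173,\qquad 2.65\le n_0\le3.32,\qquad 0.7137\le\eta_2^2\le0.7288,
\label{eq:box}\\
2g^2\ge0.8166,\qquad K_2\ge0.546,\qquad K_1+K_2\ge1.141,\nonumber\\
\theta\le0.0511,\qquad 2-r-\theta\le1.371,\qquad 2-r-\sigma\le1.373 .\nonumber
\end{gather}
Equations~(\ref{eq:P}) and (\ref{eq:YT}) also give
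\begin{equation}
P\le(2-r-\theta)H+\theta a+r|\mHu| .
\label{eq:Pup}
\end{equation}

\section{Ratios of measures}

\subsection{The largest ratios to $\DEW$}

\begin{quotation}
\noindent{\bf Result 1.} The suprema over all allowed points obey
\[
\begin{array}{lcc}
\text{List I:}&5400<\sup\DHS/\DEW<5800,&7300<\sup\DBG/\DEW<8000,\\[2pt]
\text{List II:}&3300<\sup\DHS/\DEW<3800,&4500<\sup\DBG/\DEW<5200.
\end{array}
\]
The upper bounds hold in the CMSSM and in NUHM1--4. The lower bounds are reached in
NUHM2.
\end{quotation}

The mechanism is as follows. A small $\tilde t_2$ entry requires $x\simeq1$, which by
Eq.~(\ref{eq:q}) nearly fixes $Q^2/H$. The sleptons are then too heavy for their entry
to be small, unless $m$ is large. A large $m$, however, makes the wino entry large.

\subsubsection{Upper bounds}

We use $\mu^2\le D_{\rm EW}$, $|\mHu|\le D_{\rm EW}$ and $0\le a\le101D_{\rm EW}$.
Since $h_u\ge0$, we also have $H\ge-D_{\rm EW}$.

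If $H<3400D_{\rm EW}$, then $D_{\rm HS}<3401D_{\rm EW}$. Equation~(\ref{eq:Pup})
gives $P<4668D_{\rm EW}$, and Eq.~(\ref{eq:BG}) gives $D_{\rm BG}<5190D_{\rm EW}$. All
four upper bounds hold in this case.

So assume $H\ge3400D_{\rm EW}$. Choose units in which $H=1$, and put
$\epsilon=D_{\rm EW}/k$. Then $\epsilon\le0.0465$, $\theta a\le0.0016$ and
$\mu^2\le0.0003$.

\paragraph{Step 1: the top squarks.}
Equation~(\ref{eq:q}) gives $\delta\equiv q-u\ge0.2822$. The $\tilde t_2$ entry
therefore requires
\[
|x-1|\le\frac{0.0465}{3(0.546)(0.2822)}<0.101 .
\]
Since $u=\delta/(e^{2x}-1)$, $q=\delta/(1-e^{-2x})$ and $Q^2=\delta/(2\sinh x)$, it
follows that
\begin{equation}
q\ge0.3172,\qquad u(1+x)\ge0.0737,\qquad u\le0.199\,\delta,\qquad Q^2\ge0.1055 .
\end{equation}
The $\tilde t_1$ entry now gives $K_1\le\epsilon/0.2211$, and hence
$K_2\ge1.141-\epsilon/0.2211$. Using the $\tilde t_2$ entry again,
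\begin{equation}
|x-1|\le\frac{\epsilon}{0.9516\,(1.141-\epsilon/0.2211)} .
\label{eq:x}
\end{equation}

\paragraph{Step 2: the gaugino mass.}
From $m_0^2\ge0$ and Eqs.~(\ref{eq:q}) and (\ref{eq:m0}),
\[
2.65\,m^2\le0.199\,(0.2855+0.502\,m^2)+0.6189 .
\]
Thus $m^2<0.266$ and $M_2^2<0.2$. For $M_2^2>\mu^2$, Eq.~(\ref{eq:wino}) implies
\begin{equation}
\epsilon\ge0.8166\,M_2^2\left[1+\ln(Q^2/M_2^2)\right].
\label{eq:W}
\end{equation}
The right side increases with $Q^2$ and is concave in $M_2^2$. For $Q^2=0.1055$ it
exceeds 0.055 at both $M_2^2=0.03$ and $M_2^2=0.2$. The interval between these values
is therefore excluded, and
\begin{equation}
M_2^2<0.03,\qquad m^2<0.043,\qquad m_0^2>0.47 .
\label{eq:step2}
\end{equation}
In this range the right side of Eq.~(\ref{eq:W}) also increases with $M_2^2$.

\paragraph{Step 3: winos against sleptons.}
We show that $H<ND_{\rm EW}$, with $N=5790$ for List I and $N=3780$ for List II.
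Suppose instead that $\epsilon\le16\pi^2/N$. Then Eq.~(\ref{eq:x}) gives
$|x-1|\le\zeta$, with $\zeta$ as in Table~\ref{tab:proof}. We split the argument at
the value $m_c^2$ given there.
\begin{itemize}
\item If $m^2\ge m_c^2$, we insert in Eq.~(\ref{eq:W}) the bounds
\[
M_2^2\ge0.7137\,m_c^2,\qquad Q^2\ge\frac{0.2822+0.472\,m_c^2}{2\sinh(1+\zeta)} .
\]
\item If $m^2\le m_c^2$, we use
\[
Q^2\le\frac{0.2839+0.502\,m_c^2+\theta a}{2\sinh(1-\zeta)},\qquad
l-u\ge0.6411-2.86\,m_c^2,\qquad u\ge\frac{0.2822}{e^{2+2\zeta}-1}.
\]
These bound both $l$ and $l/Q^2=(l-u)/Q^2+e^{-x}$ from below. We insert the results
in Eq.~(\ref{eq:slep}).
\end{itemize}
Table~\ref{tab:proof} shows that either case gives $\epsilon>16\pi^2/N$, a
contradiction.

\begin{table}[ht]
\centering
\begin{tabular}{ll|cc}
&&List I&List II\\\hline
Assumed&$\epsilon\le$&0.02728&0.04178\\
&$\theta a\le$&0.0009&0.0014\\
&$\zeta$&0.029&0.047\\
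&$m_c^2$&0.0135&0.0252\\\hline
$m^2\ge m_c^2$&$M_2^2\ge$&0.00963&0.01798\\
&$Q^2\ge$&0.1182&0.1177\\
&$\epsilon\ge$&{\bf 0.0275}&{\bf 0.0422}\\\hline
$m^2\le m_c^2$&$Q^2\le$&0.1290&0.1350\\
&$l-u\ge$&0.6024&0.5690\\
&$l\ge$&0.6437&0.6086\\
&$l/Q^2\ge$&5.027&4.565\\
&$\epsilon\ge$&{\bf 0.02734}&{\bf 0.0425}
\end{tabular}
\caption{The inequalities of Step 3, in units $H=1$.\label{tab:proof}}
\end{table}

\paragraph{Step 4: the measures.}
Equation~(\ref{eq:HS}) now gives $D_{\rm HS}<(N+1)D_{\rm EW}$.
Equation~(\ref{eq:Pup}) gives $P\le1.371H+6D_{\rm EW}$. By Eq.~(\ref{eq:step2}), the
first term in Eq.~(\ref{eq:BG}) is less than $H$. Hence
\[
D_{\rm BG}\le1.373H+8D_{\rm EW}<(1.373N+8)D_{\rm EW}.
\]
The last coefficient is below 7958 for List I and below 5198 for List II. This proves
the upper bounds.

The argument uses only four loop entries: the two top squarks, the charged wino and
one slepton. It is unaffected if the other loop entries are regrouped or new ones are
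added.

\subsubsection{Points close to the upper bounds}

Take NUHM2 at $L=29$, in units $H=1$, with $a=0.01$ and $\mHu=10^{-4}$. Choose $m$
and $u$ as in Table~\ref{tab:points}, and take the root of Eq.~(\ref{eq:A}) with
$A_t+dm>0$. Equations~(\ref{eq:sol}) and (\ref{eq:YT})--(\ref{eq:A}) fix all other
soft terms. The condition $Q=5.087$ TeV fixes the unit, and Eq.~(\ref{eq:min}) fixes
$\mu$. Both points are allowed.

\begin{table}[ht]
\centering
\begin{tabular}{l|cc||l|rr}
Parameter&Point I&Point II&Entry$/(kH)$&Point I&Point II\\\hline
$m$&0.115&0.160&$\tilde t_1$&$-0.0179$&$-0.0472$\\
$u$&0.048&0.051&$\tilde t_2$&$-0.0275$&$-0.0443$\\
$q$&0.33800&0.34702&$\tilde b_L$&$-0.0028$&$-0.0049$\\
$l$&0.65675&0.62884&$\tilde b_R$&$0.0275$&$0.0262$\\
$m_0^2$&0.62570&0.59204&$\tilde\tau_L$&${\bf 0.0291}$&$0.0241$\\
$A_t$&0.4929&0.4538&$\tilde\tau_R$&$0.0197$&$0.0150$\\
$T$&0.05008&0.05036&$\tilde\nu_\tau$&$(-0.0572)$&${\bf -0.0473}$\\
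$Q^2$&0.12737&0.13303&squarks, gen.\ 1 or 2&$-0.0098$&$-0.0092$\\
$x$&0.9759&0.9588&sleptons, gen.\ 1 or 2&$-0.0083$&$-0.0083$\\\cline{1-3}
$\sqrt H$/TeV&14.25&13.95&$\widetilde W^\pm$&$0.0284$&$0.0457$\\
$m_0$/TeV&11.3&10.7&$\widetilde W^0$&$0.0142$&$0.0228$\\
$m_{1/2}$/TeV&1.64&2.23&$\widetilde B$&$0.0019$&$0.0032$\\
$A_0$/TeV&24.5&25.2&neutral heavy Higgs&$0.0049$&$0.0050$\\
$m_{\tilde t_1}$/TeV&3.12&3.15&charged Higgs&$-0.0025$&$-0.0025$\\
$m_{\tilde t_2}$/TeV&8.29&8.22&$\mHu$&$0.0158$&$0.0158$\\
$\mu$/TeV&0.14&0.21&$\mHd/\tan^2\beta$&$0.0159$&$0.0159$\\
$\DEW$&9.0&14.0&$\mu^2$&$0.015$&$0.036$
\end{tabular}
\caption{Two NUHM2 points and their entries in Eq.~(\ref{eq:min}). Point I is
evaluated with List I and Point II with List II. Bold entries set $\DEW$. The
higgsino entries are below 0.001 in magnitude. In the units of the right half,
$m_Z^2/2$ is 0.0032 and 0.0034.\label{tab:points}}
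\end{table}

The largest entries give $\epsilon=0.02911$ at Point I and $\epsilon=0.04732$ at
Point II. At both points $D_{\rm HS}\ge H$ and $D_{\rm BG}\ge C_u>1.3509H$. Therefore
\begin{equation}
\begin{array}{lll}
\text{Point I:}&\DHS/\DEW>5420,&\DBG/\DEW>7320,\\
\text{Point II:}&\DHS/\DEW>3330,&\DBG/\DEW>4500 .
\end{array}
\end{equation}
This completes the proof of Result 1.

Point I lies inside the ranges scanned by BBMS. A ratio this large requires
$|x-1|\lesssim0.03$ and $\mu^2\lesssim H/5000$, so the region is a narrow one.

\subsection{The largest ratios to the correlated measure}

If the soft terms are in fact correlated, the error made by treating them as
independent is $\DBG/\DC$. We now bound this ratio. Each measure is taken at its
leading order, so in this subsection Eq.~(\ref{eq:min}) is used in the form
$\mHu=-\mu^2$. Then $H=h_u+\mu^2\ge\mu^2$ and $D_{\rm HS}=H$.

\begin{quotation}
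\noindent{\bf Result 2.} (a) Every allowed point, with any value of $\mu$, obeys
\[
\DHS\le280\,\DC,\qquad \DBG\le430\,\DC .
\]
(b) At $L=28$, $29$ and $30$, the supremum of $\DHS/\DC$ equals the constant $R$ of
Eq.~(\ref{eq:R}), to one part in $10^4$. Its values are 187, 195 and 202. The
corresponding suprema of $\DBG/\DC$ lie in $[255,285]$, $[263,293]$ and $[267,299]$.
\end{quotation}

\subsubsection{A bound for all scales}

Put $s=g'^2\eta_1(1+\theta/2)$. Since $\theta/\sigma=1+\theta/2$, Eq.~(\ref{eq:YT})
gives $g'^2S=s(H+G_Hm^2-a)$. Eliminating $q$ from Eq.~(\ref{eq:B}),
\begin{gather}
\B/k=\alpha H+12f_t^2u+6f_t^2A_t^2+\nu m^2+(6f_t^2\theta-s)a-(6g^2+2g'^2)\mu^2,
\label{eq:B2}\\
\alpha=6f_t^2p_q+s,\qquad \nu=6f_t^2n_q+sG_H-6g^2\eta_2^2-2g'^2\eta_1^2 .\nonumber
\end{gather}

Suppose we can show that, for some $b,c_\mu>0$,
\begin{equation}
\B/k\ge b\,(H+0.039\,a)-c_\mu\mu^2 .
\label{eq:goal}
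\end{equation}
Equation~(\ref{eq:corr}) implies $\B\le2D_{\rm corr}$ and $\mu^2\le D_{\rm corr}/2$.
Hence
\begin{equation}
H+0.039\,a\le R\,D_{\rm corr},\qquad R=\frac{32\pi^2+c_\mu/2}{b} .
\label{eq:R}
\end{equation}
Since $\theta/(2-r-\theta)<0.039$, Eq.~(\ref{eq:Pup}) gives
$P\le[(2-r-\theta)R+0.32]D_{\rm corr}$. For $R>100$, Eqs.~(\ref{eq:BG}) and
(\ref{eq:HS}) then give
\begin{equation}
\DHS\le R\,\DC,\qquad \DBG\le1.11\left[(2-r-\theta)R+0.32\right]\DC .
\label{eq:fin}
\end{equation}

On the whole interval, Table~\ref{tab:const} and Eq.~(\ref{eq:box}) give
$0.0606\le s\le0.0656$, $\alpha\ge1.1425$, $\nu\ge-0.03$ and
$6f_t^2\theta-s\ge0.123$. The condition $m_0^2\ge0$ gives
$2.65\,m^2\le u+0.6173H+0.0511a$. Using this on the $\nu$ term of Eq.~(\ref{eq:B2}),
and dropping the non-negative terms in $u$ and $A_t^2$, we obtain
Eq.~(\ref{eq:goal}) with $b=1.135$ and $c_\mu=2.75$. Then $R<280$, and
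Eq.~(\ref{eq:fin}) proves part (a).

\subsubsection{The sharp constant}

To make use of the $A_t^2$ term, define the pure numbers
\begin{equation}
m_*=\sqrt{\frac{p_E}{n_E}},\qquad Z_*=\sqrt{\frac{p_A+n_Am_*^2}{\rho}},\qquad
A_*=Z_*-dm_*,\qquad \omega=\frac{6f_t^2A_*}{\rho Z_*}.
\end{equation}
Expanding the squares verifies the identity
\[
6f_t^2A_t^2=\omega\rho(A_t+dm)^2-\omega\rho\frac{dZ_*}{m_*}m^2+{\cal S},\qquad
{\cal S}=\omega\rho\frac{dm_*}{A_*}\Big(A_t-\frac{A_*}{m_*}m\Big)^2 .
\]
Insert this in Eq.~(\ref{eq:B2}) and replace $\rho(A_t+dm)^2$ using
Eq.~(\ref{eq:A}). Then eliminate the $m^2$ terms outside ${\cal S}$ using
Eq.~(\ref{eq:e}). The result is the identity
\begin{equation}
\B/k=bH+c_uu+c_aa+j\,m_{E_3}^2+{\cal S}-c_\mu\mu^2,
\label{eq:cert}
\end{equation}
where
\begin{gather}
j=\frac{\omega(\rho dZ_*/m_*-n_A)-\nu}{n_E},\qquad b=\alpha+\omega p_A-jp_E,\qquad
c_\mu=6g^2+2g'^2-\omega,\nonumber\\
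c_u=12f_t^2-2\omega-j,\qquad c_a=6f_t^2\theta-s-\omega\vartheta-2j\theta .
\end{gather}
Equations~(\ref{eq:goal})--(\ref{eq:fin}) follow at any $L$ for which $A_*$, $j$,
$c_u$, $b$ and $c_\mu$ are positive and $c_a\ge0.039b$. Table~\ref{tab:sharp} verifies
these conditions at the three scales. This proves the upper bounds in part (b).

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc||c|ccc}
$L$&28&29&30&$L$&28&29&30\\\hline
$\alpha$&1.1541&1.1896&1.2275&$\omega$&0.699&0.624&0.544\\
$\nu$&$-0.020$&0.134&0.295&$j$&0.435&0.354&0.273\\
$p_A$&1.1303&1.0168&0.9121&$c_u$&5.84&6.36&6.91\\
$n_A$&3.027&3.255&3.521&$c_a$&0.072&0.091&0.112\\
$n_E$&2.548&2.843&3.176&$c_\mu$&2.05&2.11&2.17\\
$m_*$&0.4721&0.4463&0.4216&$b$&1.697&1.623&1.569\\
$A_*$&0.3779&0.3198&0.2647&$R$&186.7&195.2&201.9
\end{tabular}
\caption{Coefficients of Eq.~(\ref{eq:cert}).\label{tab:sharp}}
\end{table}

For the lower bounds, take NUHM2 with $a=0$ and $m>0$, and let $u/H$ and
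$m_{E_3}^2/H$ tend to zero. Then $m^2\to m_*^2H$. Equation~(\ref{eq:m0}) gives
$m_0^2>0.02H$, and the other sfermion squared masses are positive, so these points
are allowed. Choose the root with $A_t+dm>0$, and choose $\mu^2=\B/4$. Then
$\B=2D_{\rm corr}$ and $\mu^2=D_{\rm corr}/2$.

The only slack left in Eq.~(\ref{eq:R}) is ${\cal S}$. Since $\mu^2<0.003H$,
Eq.~(\ref{eq:A}) gives $|A_t/\sqrt H-A_*|<10^{-3}$, and so ${\cal S}<10^{-5}H$. Thus
$\DHS/\DC$ reaches $R$ to the stated accuracy. At the same points
$C_u/D_{\rm corr}$ reaches $(2-r-\sigma)(R-\frac12)$, which gives the lower bounds on
$\DBG/\DC$. This completes the proof of Result 2.

\subsubsection{Interpretation}

The extremal spectra just described are formal limits, but ordinary spectra come
within a factor of two of them. Raising $\mu^2$ to $\B/4$ at Point I gives
$\DBG/\DC\simeq170$.

At Point I itself, $\B=2.54\,kH$. Hence $\DC\simeq780$, while
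$\DBG\simeq6.6\times10^4$ and $\DEW\simeq9$. The total ratio factorizes as
\begin{equation}
\frac{\DBG}{\DEW}=\frac{\DBG}{\DC}\times\frac{\DC}{\DEW}\simeq85\times86 .
\end{equation}
Correlating the soft terms removes only the first factor. The second arises because
$\Sigma_u^u$ can be small while its derivative is not. For instance, $F(q)$ vanishes
at $x=1$, where $F'(q)=1$.

BBMS found reductions of up to about 680 on passing to their SUGRA1 model. This
exceeds the limit in Result 2, and their tree-level formula for that model does not
contain $\B$. Mustafayev and Tata did re-evaluate the loop terms when varying the
inputs. At their two points, full correlations lowered $\DBG$ from 3168 to 15.4 and
from 8553 to 55~\cite{MT}. These reductions, by factors of 206 and 156, were obtained
with two-loop running and are of the size our bound permits.

\section{Conclusions}

We have obtained analytic limits on the ratios of the three standard finetuning
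measures in the CMSSM and the non-universal Higgs models. At one loop, $\DBG/\DEW$
can exceed 7300 but cannot reach 8000. With the tau sneutrino counted in $\DEW$, it
can exceed 4500 but cannot reach 5200. The part of this ratio which comes from
treating correlated soft terms as independent is much smaller. It is below 430 over
our whole range, and its maximum is between 255 and 300 at the three scales where we
evaluated the sharp formula. A ratio of 1000 or more in these models therefore cannot
be attributed to that treatment alone.

These results have the following limits of scope.
\begin{itemize}
\item They are proved at one loop. BBMS use two-loop running, and their code also has
two-loop entries in $\DEW$, which can be as large as the slepton
entries~\cite{DEW4SLHA}. Extra entries cannot weaken our upper bounds, but they may
lower the ratios at Points I and II considerably. Two-loop running would shift the
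constants.
\item We have not computed $m_h$ or applied collider limits at the two points. Such
constraints can only reduce the suprema.
\item Large $\tan\beta$, anomaly mediation and mirage mediation are not covered.
Result 2 relies on unified gaugino masses, since a heavy wino can make $\B$
vanish~\cite{DM}.
\end{itemize}

Within this scope, a small $\DEW$ does not by itself make the weak scale insensitive
to the SUSY breaking scale. That also requires $\B$ to be small. Like $\DEW$, $\B$ can
be computed from weak scale parameters alone, using Eq.~(\ref{eq:B}).

\end{document}
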